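# Quantum computation through the common reservoir: deterministic entanglement in the dissipative Jaynes and Cummings model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom and a cavity mode that decay into one reservoir have a maximally entangled dark state, which spontaneous relaxation reaches with probability 1/2. We show that a classical pulse sent through that same reservoir prepares it from the ground state with fidelity tending to one. No detector, side port or modulation of the system is needed. The least error attainable by any classical pulse of duration $T$ is of order $1/T$, and we determine its coefficient within a factor two. We do the same for the error floor caused by mirror leakage. For $N$ atoms with distinct decay rates, and all but finitely many cavity decay rates, the single input amplitude generates every unitary gate on a decoherence-free subspace of dimension $2^N$.

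**PACS.** 03.65.Yz Decoherence, open systems – 03.67.Mn Entanglement – 42.50.Fx Cooperative phenomena in quantum optical systems

## 1 Introduction

Dissipation can protect entanglement when two systems share their environment. Nicolosi, Ferrante, Scaccianoce and Rizzo [1] studied a Jaynes and Cummings (J-C) system whose atom and mode see a common vacuum reservoir. At equal decay rates the state
$$|D\rangle=(|1,g\rangle-|0,e\rangle)/\sqrt2$$
does not radiate. One initial excitation relaxes to an equal mixture of $|D\rangle$ and the ground state, so continuous photodetection selects $|D\rangle$ with probability 1/2. Those authors proposed this regime for quantum gates. The state was also studied in [2], and it is a Friedrich–Wintgen bound state in the continuum [3].

The obstacle is that a dark state cannot absorb a photon from the reservoir. Later work has dealt with this in three ways.

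The first is multiphoton scattering [4,5]. For the present model, Cotrufo and Alù [4] found a loading probability near 0.98 with an engineered two-photon state. They used unequal rates, for which the dark state has concurrence 4/5. We prove below that two photons cannot exceed probability 1/2 when the dark state is maximally entangled.

The second is to modulate the system. Chang [6] captures a photon by shifting the atomic frequency, and finds perturbatively a leakage of order $1/T$ when the bound state is slowly deformed.

The third is to drive the emitters from outside the reservoir and rely on the Zeno effect [7–10]. Reference [10] obtains an error of order $1/T$ for this protocol. A drive through the reservoir itself can entangle mutually detuned atoms, in a state sustained by the drive [11].

Here the system is static, and the only control is the coherent amplitude entering through the common reservoir. Let $g$ be the J-C coupling and $\gamma$ the common decay rate. Let $\varepsilon(T)$ be the infimum, over all classical pulses of duration $T$, of the infidelity with $|D\rangle$, starting from the ground state. We prove
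$$\frac1{2(1+n)}\le\varepsilon(T)\le\frac{0.953+o(1)}{n},\qquad n=\frac{(\gamma^2+4g^2)\,T}{4\gamma}. \tag{1}$$
Now add the second bath of [1], a mirror leakage of rate $k$. The infimum $\varepsilon_k$ over all pulses and all durations satisfies
$$\frac1{1+\sqrt{1+4C}}\le\varepsilon_k\le\frac{0.9+o(1)}{\sqrt C},\qquad C=\frac{\gamma^2+4g^2}{4\gamma k}. \tag{2}$$
The lower bounds hold for all parameters and all pulse powers. The $o(1)$ terms refer to $T\to\infty$ and $k\to0$ respectively. We also prove that the same single control is universal for $N$ atoms.

Several ideas used here are known: holonomies produced by moving a decoherence-free subspace [12–14], the enlargement of a control algebra by projection [15], and error bounds from conservation laws [16]. To our knowledge, the new results are their realization through the one port from which the register is decoupled, the universality theorem, and the bounds (1) and (2).

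Section 2 treats the master equation for any number of atoms and proves three general theorems. Section 3 applies them to the J-C model. Section 4 concludes.

## 2 The Markovian master equation with a coherent input

Consider a mode $a$ and $N$ two-level atoms with lowering operators $\sigma_j$. They couple to a zero-temperature reservoir through
$$L=\sqrt\kappa\,a+S,\qquad S=\sum_{j=1}^N\sqrt{\gamma_j}\,\sigma_j,\qquad \kappa,\gamma_j>0 .$$
In the rotating frame the Hamiltonian is $\chi L^\dagger L$ with $\chi$ real. The value $\chi=0$ describes resonant parts with no direct coupling. For $N=1$ this is the J-C Hamiltonian with coupling $\chi\sqrt{\kappa\gamma_1}$, detuned to satisfy the Friedrich–Wintgen condition.

Let the incoming field be coherent, with amplitude $\beta(t)$. In the Born–Markov and rotating wave approximations [17],
$$\dot\rho=\mathcal L_0\rho+[\beta^*L-\beta L^\dagger,\rho]+k\,\mathcal D[a]\rho,\qquad \mathcal L_0\rho=-i\chi[L^\dagger L,\rho]+\mathcal D[L]\rho, \tag{3}$$
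where $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. Pulses are bounded and piecewise continuous. The evolution is completely positive and trace preserving. It keeps all moments of the excitation number finite, which justifies the differentiations below.

**Definition.** The dark subspace is $\mathcal K=\ker L$, with orthogonal projector $P$. We write
$$\zeta=\tfrac12+i\chi,\qquad A=PaP,\qquad V(u)=ua^\dagger-u^*a,\qquad X(u)=PV(u)P .$$

**Lemma 1.** The space $\mathcal K$ has dimension $2^N$, and its states have at most $N$ excitations. It is invariant under $a$, and $A$ is nilpotent. The operator $LL^\dagger$ has an inverse $M$ in each excitation sector, and
$$(1-P)a^\dagger P=\sqrt\kappa\,L^\dagger MP. \tag{4}$$
On states of bounded excitation number, $e^{t\mathcal L_0}$ converges as $t\to\infty$ to a map $\mathcal P$ whose values are supported on $\mathcal K$.

**Lemma 2.** If $\beta=\zeta\sqrt\kappa\,\alpha(t)$, then $\tilde\rho=e^{V(\alpha)}\rho\,e^{-V(\alpha)}$ obeys exactly
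$$\dot{\tilde\rho}=\mathcal L_0\tilde\rho+[V(\dot\alpha+k\alpha/2),\tilde\rho]+k\,\mathcal D[a]\tilde\rho. \tag{5}$$

A constant input therefore only displaces the dark subspace. A varying input acts like a drive on the cavity alone, and such a drive does couple to dark states.

### 2.1 Proof of the lemmas

Solve $L\psi=0$ recursively in the photon number. The solutions are the vectors
$$\iota\phi=\sum_{m=0}^N\frac{(-1)^m}{\sqrt{\kappa^m\,m!}}\;|m\rangle\otimes S^m\phi, \tag{6}$$
where $\phi$ is any atomic vector. The map $\iota$ preserves the excitation number, and $a\,\iota\phi=-\iota S\phi/\sqrt\kappa$. This gives the claims about $\mathcal K$ and $A$.

Looking at the highest photon number shows that $L^\dagger$ is injective in each sector. Hence $M$ exists and $1-P=L^\dagger ML$. Equation (4) follows from $[L,a^\dagger]=\sqrt\kappa$.

In each sector the no-jump evolution $e^{-\zeta L^\dagger Lt}$ tends exponentially to $P$. Every jump removes one excitation, so the expansion of $e^{t\mathcal L_0}$ in jumps is finite. It therefore converges, with limit supported on $\mathcal K$.

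For Lemma 2, conjugation replaces $a$ by $a-\alpha$, and $L$ by $L+\lambda$ with $\lambda=-\sqrt\kappa\alpha$. This adds $[(\zeta\lambda)^*L-\zeta\lambda L^\dagger,\,\cdot\,]$ to $\mathcal L_0$, which cancels the drive. It adds $[V(k\alpha/2),\,\cdot\,]$ to $k\mathcal D[a]$. The time dependence of the frame contributes $[V(\dot\alpha),\,\cdot\,]$. ∎

### 2.2 Transport theorem

Let $z:[0,1]\to\mathbb C$ be continuous and piecewise linear, with $m$ pieces, $z(0)=0$ and $|z'|\le v$. Apply the pulse
$$\beta(t)=\zeta\sqrt\kappa\,z(t/T),\qquad 0\le t\le T.$$
For a unit vector $\psi_0\in\mathcal K$, define its transport by
$$\frac{d\psi_s}{ds}=X(z'(s))\,\psi_s .$$
Start the system in $\psi_0$ and put $F=\langle\psi_1|\tilde\rho(T)|\psi_1\rangle$. If the path is closed, then $\tilde\rho(T)=\rho(T)$.

**Theorem 1.** Put $Y=\sqrt\kappa\,L^\dagger M^2P$.

(i) If $k=0$, then for every $T$ and $\psi_0$,
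$$1-F\le\Big(\frac{v\sqrt\kappa\,\|MP\|}{|\zeta|\sqrt T}+\delta\Big)^2+\delta^2,\qquad \delta=\frac{2v\|Y\|\,(m+2v\sqrt{N+2})}{|\zeta|\,T}. \tag{7}$$

(ii) If $k=k_0/T^2$ with $k_0\ge0$ fixed, then
$$\lim_{T\to\infty}T(1-F)=\int_0^1\Big[\frac{\kappa|z'|^2}{|\zeta|^2}\,W(\psi_s)+k_0\operatorname{Var}_{\psi_s}(a)\Big]ds, \tag{8}$$
where
$$W(\psi)=\|M\psi\|^2-\langle\psi|\,\mathcal P(|M\psi\rangle\langle M\psi|)\,|\psi\rangle,\qquad \operatorname{Var}_\psi(a)=\|a\psi\|^2-|\langle\psi|a|\psi\rangle|^2 .$$

*Proof.* Write $u=\dot\alpha$, $\psi=\psi_{t/T}$ and $R_k=V(k\alpha/2)-ka^\dagger a/2$. The no-jump vector of (5) solves
$$\dot\Phi=\big(V(u)-\zeta L^\dagger L+R_k\big)\Phi,\qquad\Phi(0)=\psi_0 .$$
Let $\Lambda_{T,t}$ be the propagator of (5). Decomposing at the first jump gives
$$\tilde\rho(T)=|\Phi(T)\rangle\langle\Phi(T)|+\int_0^T\Lambda_{T,t}\big(|L\Phi\rangle\langle L\Phi|+k|a\Phi\rangle\langle a\Phi|\big)\,dt. \tag{9}$$

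Set $\xi=uY\psi/\zeta$ and $e=\Phi-\psi-\xi$. By (4) and the invariance of $\mathcal K$ under $a$,
$$\big(V(u)-X(u)\big)\psi=u(1-P)a^\dagger\psi=\zeta L^\dagger L\,\xi .$$
On each linear piece $u$ is constant, so
$$\dot e=\big(V(u)-\zeta L^\dagger L+R_k\big)e+r,\qquad r=\frac u\zeta\big(V(u)Y-YX(u)\big)\psi+R_k(\psi+\xi).$$
The range of $Y$ has at most $N+1$ excitations. Therefore
$$\|r\|\le\frac{4\sqrt{N+2}\,\|Y\|v^2}{|\zeta|T^2}+O(k).$$

Define
$$q(t)^2=\|e(t)\|^2+\int_0^t\big(\|Le\|^2+k\|ae\|^2\big)dt' .$$
Since $V$ is anti-Hermitian, $d(q^2)/dt=2\,\mathrm{Re}\langle e|r\rangle$, and hence $\dot q\le\|r\|$. Put $u=0$ outside $[0,T]$. The jumps of $u$ add up to at most $2mv/T$, and a jump $\Delta u$ increases $q$ by at most $|\Delta u|\,\|Y\|/|\zeta|$. After the last jump we obtain
$$\|\Phi(T)-\psi_1\|^2+\int_0^T\big(\|Le\|^2+k\|ae\|^2\big)dt\le\big(\delta+O(kT)\big)^2. \tag{10}$$

For (i), note that
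$$L\Phi=\frac{u\sqrt\kappa}{\zeta}M\psi+Le .$$
So the quantity $1-\|\Phi(T)\|^2=\int\|L\Phi\|^2dt$ is at most the first term of (7). By (9) and (10),
$$F\ge|\langle\psi_1|\Phi(T)\rangle|^2\ge\|\Phi(T)\|^2-\delta^2 .$$
This proves (7).

For (ii), take the trace of (9) against $1-|\psi_1\rangle\langle\psi_1|$. By (10), the first term contributes $O(T^{-2})$. In the integral, replace $L\Phi$ by $u\sqrt\kappa M\psi/\zeta$ and $a\Phi$ by $a\psi$. By (10) and the Cauchy–Schwarz inequality, this changes the result by $O(T^{-3/2})$.

It remains to propagate a fixed positive operator $\tau$, with at most $N$ excitations, from time $sT$ with $s<1$. Over an interval of length $\sqrt T$, Duhamel's formula shows that $\Lambda\tau$ differs from $e^{\sqrt T\mathcal L_0}\tau$ by $O(T^{-1/2})$ in trace norm. It thus tends to $\mathcal P\tau$. The preceding estimates then transport $\mathcal P\tau$ along the rest of the path with vanishing error. Consequently
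$$\operatorname{tr}\big[(1-|\psi_1\rangle\langle\psi_1|)\,\Lambda_{T,sT}\,\tau\big]\to\operatorname{tr}\tau-\langle\psi_s|\mathcal P\tau|\psi_s\rangle .$$
The map $\mathcal P$ fixes $|a\psi_s\rangle\langle a\psi_s|$. Dominated convergence now gives (8). ∎

The proof of (7) is unchanged if $\psi_0$ is entangled with a spectator system. For $k=0$ and a closed path, the fidelity cannot decrease once the pulse is over, because $L\psi_1=0$.

### 2.3 Universality theorem

A closed polygon with sides $w_1,\dots,w_m$ produces the gate $e^{X(w_m)}\cdots e^{X(w_1)}$ on $\mathcal K$.

**Theorem 2.** Let $\gamma_1,\dots,\gamma_N$ be pairwise distinct. For all $\kappa>0$ outside a finite set, every element of $SU(\mathcal K)\cong SU(2^N)$ is the gate of some closed polygon. For $N=1$ there is no exceptional $\kappa$. If two of the $\gamma_j$ coincide, universality fails for every $\kappa$.

*Proof.* If $\gamma_j=\gamma_l$, the exchange of the two atoms commutes with every $X(w)$, and it is not a scalar on $\mathcal K$. This proves the last claim.

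*Reduction to a Lie algebra.* Suppose that $A$ and $A^\dagger$ generate $\mathfrak{sl}(\mathcal K)$. Then the operators $X(w)$ generate $\mathfrak{su}(\mathcal K)$. Consider the pairs $(X(w),w)$ in the Lie algebra of $SU(\mathcal K)\times\mathbb C$. Their iterated commutators span $\mathfrak{su}(\mathcal K)\oplus0$, so the pairs generate the whole algebra.

A connected Lie group consists of finite products of one-parameter subgroups whose generators generate its algebra [18]. Writing $(U,0)$ as such a product gives a closed polygon with gate $U$. For $N=1$ the hypothesis always holds, because $A$ is a nonzero nilpotent $2\times2$ matrix.

*The limit algebra.* Put $x=1/\kappa$. In the coordinates (6), the Gram matrix is
$$\mathcal G_x=\sum_m \frac{x^m}{m!}\,S^{\dagger m}S^m .$$
Up to a common factor, $A$ and $A^\dagger$ are represented by $S$ and $S_x^+=\mathcal G_x^{-1}S^\dagger\mathcal G_x$. These matrices are rational in $x$ and regular for $x\ge0$.

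Take the linear combinations of Lie monomials in $S$ and $S^+_x$, with coefficients rational in $x$, that are regular at $x=0$. Their values at $x=0$ form a Lie algebra $\mathfrak g_0$.

It suffices to prove $\mathfrak g_0=\mathfrak{sl}(2^N)$. Indeed, some $4^N-1$ monomials are then independent over the rational functions. One of their minors is a nonzero rational function, so they remain independent for all but finitely many $x$.

*One-atom operators.* Let $Z_j=[\sigma_j^\dagger,\sigma_j]$. The algebra $\mathfrak g_0$ contains $S$, $S^\dagger$ and
$$h=[S^\dagger,S]=\sum_j\gamma_jZ_j .$$
We have $[h,\sigma_j^\dagger]=2\gamma_j\sigma_j^\dagger$ and $[h,\sigma_j]=-2\gamma_j\sigma_j$, and the $\gamma_j$ are distinct. Polynomials in $\operatorname{ad}h$ therefore isolate each $\sigma_j^\dagger$ and each $\sigma_j$. Thus $\mathfrak g_0$ contains all traceless one-atom operators.

*Two-atom operators.* Put $\Pi(\omega)=\prod_j(\omega-2\gamma_j)$ and $h_x=[S_x^+,S]$. The expression $\Pi(\operatorname{ad}h_x)S_x^+$ vanishes at $x=0$. Its first derivative there, which we call $\Theta$, therefore belongs to $\mathfrak g_0$. To first order in $x$,
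$$S_x^+=S^\dagger+xS^\dagger h,\qquad h_x=h+x\,(h_d+[h,J]),$$
where
$$h_d=h^2-2\sum_j\gamma_j^2\sigma_j^\dagger\sigma_j,\qquad J=-\sum_{j\ne l}\frac{\gamma_l\sqrt{\gamma_j\gamma_l}}{\gamma_j-\gamma_l}\,\sigma_j^\dagger\sigma_l .$$

Conjugation by $1+xJ$ does not change $\Theta$. To first order it turns $h_x$ into $h+xh_d$, and $S_x^+$ into $S^\dagger+x(S^\dagger h+[J,S^\dagger])$. The operator in the last parentheses is a sum of terms $\sigma_j^\dagger Z_l$, and $\Pi(\operatorname{ad}h)$ annihilates each of them. Moreover,
$$[h_d,\sigma_j^\dagger]=d_j\sigma_j^\dagger,\qquad d_j=4\gamma_j\sum_{l\neq j}\gamma_lZ_l-2\gamma_j^2,$$
and $d_j$ commutes with $h$, $h_d$ and $\sigma_j^\dagger$. It follows that
$$\Theta=\sum_j\sqrt{\gamma_j}\;\Pi'(2\gamma_j)\,d_j\,\sigma_j^\dagger .$$
For $l\ne j$ this gives
$$[\sigma_l^\dagger,[Z_j,\Theta]]=-16\,\gamma_j^{3/2}\gamma_l\,\Pi'(2\gamma_j)\,\sigma_j^\dagger\sigma_l^\dagger\neq0 .$$

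Commuting $\sigma_j^\dagger\sigma_l^\dagger$ with one-atom operators yields every product of two Pauli matrices on atoms $j$ and $l$. Commutators with these products lengthen a Pauli string one atom at a time. Hence $\mathfrak g_0$ contains every nontrivial Pauli string, and $\mathfrak g_0=\mathfrak{sl}(2^N)$. ∎

By Theorems 1 and 2, any gate on the $N$ dark qubits can be performed with error $O(1/T)$, without addressing any atom individually.

### 2.4 Loss theorem

We now show that the rate $1/T$ cannot be improved. The pure-loss channel of transmissivity $\eta$ acts on the cavity with Kraus operators
$$K_j=\frac{(1-\eta)^{j/2}}{\sqrt{j!}}\;\eta^{a^\dagger a/2}\,a^j,\qquad j\ge0 .$$

**Theorem 3.** Let the cavity start in vacuum and the atoms in any state. Allow any pulse $\beta$, any additional time-dependent Hamiltonian on the atoms, and any direct classical drive of the cavity. Define
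$$n=\kappa|\zeta|^2T\quad(k=0),\qquad n=\sqrt{\frac{\kappa|\zeta|^2}{k}+\frac14}-\frac12\quad(k>0).$$
Then $\rho(T)=\sum_jK_j\rho'K_j^\dagger$ for some state $\rho'$, with $\eta=n/(1+n)$. In particular, for every unit vector $\psi$,
$$\langle\psi|\rho(T)|\psi\rangle\le\Big\|\sum_jK_j^\dagger|\psi\rangle\langle\psi|K_j\Big\|. \tag{11}$$

*Proof.* Let $b$ and $c$ be the fields of the common reservoir and of the second bath. The input–output relations [17] are
$$b_{\rm out}=b_{\rm in}+L,\qquad c_{\rm out}=c_{\rm in}+\sqrt k\,a .$$
The atomic Hamiltonian does not enter the Langevin equation of the cavity. Up to a c-number drive, and using $1-\zeta=\zeta^*$, that equation reads
$$\dot a=-\sqrt\kappa\,(\zeta L+b_{\rm in})-\tfrac k2a-\sqrt k\,c_{\rm in}
=-\sqrt\kappa\,(\zeta b_{\rm out}+\zeta^*b_{\rm in})-\tfrac{\sqrt k}2(c_{\rm out}+c_{\rm in}).$$

Take a smooth real weight $w(t)$ with $w(T)=1$. Integrate $d(wa)/dt$, using $\sqrt k\,a=c_{\rm out}-c_{\rm in}$ in the term $\dot w a$. With $w_\pm=\sqrt k\,w/2\pm\dot w/\sqrt k$, this gives
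$$a(T)+\int_0^T\!\big(\sqrt\kappa\,\zeta w\,b_{\rm out}+w_-c_{\rm out}\big)dt
=w(0)a(0)-\int_0^T\!\big(\sqrt\kappa\,\zeta^*w\,b_{\rm in}+w_+c_{\rm in}\big)dt+\text{const}.$$
For $k=0$ we take $w=1$ and omit the field $c$.

The initial joint state is an eigenstate of the right-hand side. After subtracting the eigenvalue, it is annihilated by $a(T)+\sqrt{n_w}\,f$, where
$$n_w=\int_0^T\big(\kappa|\zeta|^2w^2+w_-^2\big)dt .$$
Here $f$ is a displaced output mode with $[f,f^\dagger]=1$. By causality, $f$ and $f^\dagger$ commute with all system operators at time $T$.

Define two independent modes
$$d=\frac{a(T)+\sqrt{n_w}\,f}{\sqrt{1+n_w}},\qquad d'=\frac{\sqrt{n_w}\,a(T)-f}{\sqrt{1+n_w}} .$$
The mode $d$ is in vacuum, so it is uncorrelated with $d'$ and with the atoms. Also
$$a(T)=\frac{\sqrt{n_w}\,d'+d}{\sqrt{1+n_w}} .$$
This is a beam splitter with vacuum in one port, that is, pure loss of transmissivity $n_w/(1+n_w)$.

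For $k=0$ we have $n_w=n$. For $k>0$ choose $w=e^{\lambda(t-T)}$ with $\lambda^2=k\kappa|\zeta|^2+k^2/4$ and $\lambda>0$. Then
$$n_w\le\frac{\kappa|\zeta|^2+(k/2-\lambda)^2/k}{2\lambda}=\frac\lambda k-\frac12=n .$$
Transmissivities multiply under composition of pure-loss channels, so $n_w$ may be replaced by the larger value $n$. Equation (11) follows by duality. ∎

For a target $\psi\in\mathcal K$, first-order perturbation theory in $1-\eta$ shows that the right side of (11) equals
$$1-\operatorname{Var}_\psi(a)/n+O(n^{-2}).$$
Since $A$ is nilpotent, the variance is positive whenever $a\psi\ne0$. Thus the order $1/T$ is optimal for preparing any dark state that contains photons. It is also optimal for every gate that sends the ground state to such a state.

## 3 The driven dissipative Jaynes and Cummings model

Take $N=1$, and write $\gamma=\gamma_1$ and $\Gamma=\kappa+\gamma$. The dark subspace is spanned by the ground state $|G\rangle=|0,g\rangle$ and by $|D\rangle$, while $|B\rangle$ is bright:
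$$|D\rangle=\frac{\sqrt\gamma\,|1,g\rangle-\sqrt\kappa\,|0,e\rangle}{\sqrt\Gamma},\qquad |B\rangle=\frac{\sqrt\kappa\,|1,g\rangle+\sqrt\gamma\,|0,e\rangle}{\sqrt\Gamma}.$$
In the basis $|1,g\rangle,|0,e\rangle$ of the one-excitation sector,
$$R=LL^\dagger=\begin{pmatrix}2\kappa+\gamma&\sqrt{\kappa\gamma}\\ \sqrt{\kappa\gamma}&\kappa\end{pmatrix}. \tag{12}$$

We first establish the limit of the two-photon method of [4].

**Proposition.** Let $k=0$ and start from $|G\rangle$. No two-photon input state loads $|D\rangle$ with probability greater than
$$\frac{16\kappa\gamma^3}{\Gamma^2(\Gamma^2+4\kappa\gamma)}. \tag{13}$$

*Proof.* Send a single photon of amplitude $e^{-i\nu t}$ onto $|D\rangle$. The two-excitation amplitude $\Psi$ of the system obeys
$$\dot\Psi=-\zeta L^\dagger L\Psi-e^{-i\nu t}L^\dagger|D\rangle .$$
The emission amplitude is $e^{-i\nu t}|D\rangle+L\Psi$. The elastic amplitude is therefore
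$$r(\nu)=-\langle D|(\zeta^*R+i\nu)(\zeta R-i\nu)^{-1}|D\rangle .$$

The operator in this expression is a unitary function of $R$. So $|r|\ge|p_+-p_-|$, where $p_\pm$ are the weights of $|D\rangle$ on the two eigenvectors of $R$. The eigenvalue gap of $R$ is $\sqrt{\Gamma^2+4\kappa\gamma}$, and $\langle B|R|D\rangle=2\gamma\sqrt{\kappa\gamma}/\Gamma$. It follows that $1-|r|^2\le4p_+p_-$, and that $4p_+p_-$ equals (13).

The two-excitation scattering operator $\mathcal S$ connects the channels "$G$ with two photons" and "$D$ with one photon". The inequality $\mathcal S\mathcal S^\dagger\le1$ gives $\mathcal S_{DG}\mathcal S_{DG}^\dagger\le1-|r|^2$, which proves the claim. ∎

At the ratio $\gamma=4\kappa$ used in [4], the bound is $1024/1025$. At $\gamma=\kappa$ it is $1/2$.

### 3.1 Building the entangled state deterministically

We now work in the regime of [1], where $\kappa=\gamma$, $\chi=g/\gamma$ and $|D\rangle$ is maximally entangled. In this subsection $k=0$, so $n=\gamma|\zeta|^2T$ as in (1).

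Here $A=|G\rangle\langle D|/\sqrt2$. A straight segment of length $\pi/\sqrt2$ therefore exchanges $|G\rangle$ and $|D\rangle$, up to phases.

From (12),
$$2\gamma M|G\rangle=|G\rangle,\qquad 2\gamma M|D\rangle=3|D\rangle-|B\rangle .$$
The map $\mathcal P$ sends the population of $|B\rangle$ to $|G\rangle$ and removes its coherences. For a dark state with population $p$ in $|D\rangle$, we get
$$4\gamma^2W=1+9p-(1+2p)^2-p(1-p).$$
Hence
$$\gamma^2W=p(1-p)+\frac{p^2}4,\qquad\operatorname{Var}(a)=\frac{p^2}2. \tag{14}$$
Along an exchanging segment traversed at constant speed, the means of $p(1-p)$ and $p^2$ are $1/8$ and $3/8$. The mean of $\gamma^2W$ is then $7/32$.

**A bounded pulse.** Let $z$ run at constant speed around an equilateral triangle of side $\pi/\sqrt2$. The three exchanges take $|G\rangle$ to $|D\rangle$, and the input ends at zero. With $|z'|^2=9\pi^2/2$, equation (8) gives
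$$1-F=\frac{63\pi^2/64+o(1)}{n}. \tag{15}$$
The mean of $|z|^2$ is $\pi^2/4$, so the pulse carries $\bar n=\pi^2n/4$ photons on average. The error is thus asymptotic to $63\pi^4/(256\,\bar n)\approx24/\bar n$. This holds for every $g$, including $g=0$.

A pulse with two short, intense parts comes much closer to the optimum.

**Theorem 4.** The bounds (1) hold.

*Proof.* For the lower bound, the vectors $K_j^\dagger|D\rangle$ have different excitation numbers, so they are orthogonal. Their squared norms are
$$\tfrac12(1-\eta)^j\big(1+(j+1)\eta\big)\le\tfrac12(1+\eta),$$
because $(1-\eta)^j(1+j\eta)\le1$. Equation (11) then gives
$$1-F\ge\frac{1-\eta}2=\frac1{2(1+n)}. \tag{16}$$

For the upper bound, use one real segment from $0$ to $z_1=\pi/\sqrt2$. Along it $p=\sin^2\theta$, with $\theta=z/\sqrt2$. By (8),
$$n(1-F)\to\int_0^1|z'|^2\,\gamma^2W\,ds .$$
By the Cauchy–Schwarz inequality, the infimum over piecewise constant speeds is the square of the weighted length. It is approached by giving each short piece a time proportional to its weighted length. Using (14), the infimum equals
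$$\Big(\int\gamma\sqrt W\,dz\Big)^2=\frac12\Big(\int_0^1\sqrt{1+3y^2}\,dy\Big)^2=\frac12\Big(1+\frac{\ln(2+\sqrt3)}{2\sqrt3}\Big)^2<0.953 .$$

This prepares $|D\rangle$ in the displaced frame, so we must still apply $e^{V(z_1)}$. Consider a pulse $\beta=b/t_0$ lasting a time $t_0$. In the interaction picture of this pulse, the remaining generator is at most quadratic in $a$ and $a^\dagger$, with coefficients bounded uniformly in $t_0$. As $t_0\to0$, the evolution therefore tends to the unitary
$$e^{b^*L-bL^\dagger}=e^{V(-\sqrt\gamma\,b)}\;e^{\sqrt\gamma\,(b^*\sigma-b\sigma^\dagger)} .$$
When $\sqrt\gamma\,|b|=\pi$, the atomic factor equals $-1$. Since $|z_1|<2\pi$, the number $z_1$ is a sum of two complex numbers of modulus $\pi$. Two such pulses thus apply $e^{V(z_1)}$, up to a phase, in arbitrarily short time and with arbitrarily small error. ∎

### 3.2 Imperfect mirrors

Reference [1] notes that a second bath eventually destroys the entanglement. We can now say how good the best transient state is.

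**Theorem 5.** The bounds (2) hold.

*Proof.* Here $C=\gamma|\zeta|^2/k$. In Theorem 3 we have $2(1+n)=1+\sqrt{1+4C}$ for every duration. The argument leading to (16) gives the lower bound.

For the upper bound, traverse the single segment at constant speed and finish with the two short pulses. Take $T=\sqrt{k_0/k}$. By (8) and (14), as $k\to0$,
$$1-F=(1+o(1))\Big(\frac{7\pi^2}{64\,\gamma|\zeta|^2T}+\frac{3kT}{16}\Big).$$
The best choice of $k_0$ makes the bracket equal to $\pi\sqrt{21}/(16\sqrt C)$, and $\pi\sqrt{21}/16<0.9$. ∎

## 4 Conclusion

The reservoir that protects the dark states can also control them. In the J-C model, a classical pulse replaces the heralded preparation of probability 1/2 with a deterministic one that starts from the ground state. The error is asymptotically within a factor two of the best that any classical pulse can achieve, with or without mirror leakage. This remains true if arbitrary direct control of the atom and a direct classical drive of the cavity are allowed. For atoms with distinct decay rates, the same input generates all gates on $N$ decoherence-free qubits.

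The results have limits. They concern the Markovian rotating-wave model at zero temperature, and the lower bounds do not cover postselection or nonclassical input light. We have not found the exact optimal constants in (1) and (2). Theorem 2 does not identify the finitely many possible exceptional values of $\kappa$, and it does not bound the length of the polygon as $N$ grows.
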